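\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Optimal Euclidean arrangements in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $n$-dimensional normed space in John's position has an orthonormal basis in which any $k$ cyclically consecutive vectors span a subspace that is Euclidean up to a factor $1-\eps$, with one scaling constant for all these subspaces. Here $k$ has the optimal order $\log n/\log(1/\eps)$, and for fixed $\eps$ we find the exact asymptotics. This gives a sharp form of the Ka\v{s}in-type decomposition of Fresen and Tikhomirov and answers a question of Fresen. We also solve his problem on sparse vectors in the negative: the least distortion that a basis can guarantee on all $k$-sparse vectors has order $k^{1/4}$, for $k$ up to nearly $\log^2n$.
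\end{abstract}

\section{Introduction}

Dvoretzky's theorem finds an almost Euclidean subspace in any normed space of large dimension. Ka\v{s}in \cite{Ka} showed that $\ell_1^n$ can even be split orthogonally into two uniformly Euclidean pieces. Fresen \cite{Fr} studied arrangements of this kind in a general space $X$ in John's position. Theorem 5 of his paper, whose proof is due to Tikhomirov, splits $X$ into mutually orthogonal subspaces $H_i$ with
\begin{equation}\label{old}
\dim H_i\ge \frac{c\eps^2}{\log(1/\eps)}\log n,
\end{equation}
on which the norm is within a factor $1\pm\eps$ of $M^\sharp|\cdot|$. Here $M^\sharp$ is the median of the norm on the sphere, and $\eps$ must exceed $c(\log\log n)^{3/2}(\log n)^{-1/2}$.

For a single subspace much more is now known. Paouris and Valettas \cite{PV} reached dimension $c\eps\log n/\log(1/\eps)$, and Klartag and Moshe \cite{KM} recently obtained the optimal order $\log n/\log(1/\eps)$. Repeated use of their theorem yields many orthogonal sections. However, it gives no common scaling constant, and it stops at a remainder too small for the theorem to apply. Nor does it provide subspaces that overlap in a prescribed way.

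We prove that a complete arrangement exists in asymptotically the dimension that one can guarantee for a single section, even if every interval of basis vectors is required to be Euclidean. If all small sets of basis vectors are required to be Euclidean, the answer is different, and we determine the distortion that results.

\section{Main results}

All spaces are real. We say that $X=(\R^n,\|\cdot\|)$ is in John's position if the Euclidean ball $B_2^n$ is the ellipsoid of maximal volume in its unit ball. As in \cite{Fr}, $\|a\|_0$ is the size of the support of $a\in\R^n$, and $\|a\|_{cyc}\le k$ means that this support lies in $k$ consecutive indices modulo $n$.

\subsection{The almost-isometric theory}

For $0<\eps<1$ put
\[
\rho=1-(1-\eps)^2=2\eps-\eps^2 .
\]

\begin{theorem}\label{main}
There is a universal constant $C_0$ with the following property. Let $0<\eps<1$, $k\ge1$ and $n\ge3$ satisfy
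\begin{equation}\label{hyp}
n\ge\rho^{-k/2}\left(\frac{C_0k\log n}{\eps}\right)^{23}.
\end{equation}
Then for every $X=(\R^n,\|\cdot\|)$ in John's position there are an orthonormal basis $(e_i)_1^n$ and a number $r>0$ such that
\[
(1-\eps)r|a|\le\Big\|\sum_{i=1}^na_ie_i\Big\|\le r|a|
\qquad\text{whenever }\|a\|_{cyc}\le k .
\]
\end{theorem}

It was asked in \cite[Section 2.2]{Fr} whether such an estimate can be achieved for any $k$ tending to infinity with $n$. In $\ell_\infty^n$, even one $k$-dimensional subspace of this quality requires $n\ge\rho^{-(k-1)/2}$, so Theorem \ref{main} determines the best $k$ rather precisely.

\begin{corollary}\label{cor}
Let $k(n,\eps)$ be the largest $k\in\{0,\dots,n\}$ for which the conclusion of Theorem \ref{main} holds for every $X$. For $n\ge16$ and $0<\eps\le1/2$,
\[
\frac{2\log n-C\log\log n}{\log(1/\rho)}-C\le k(n,\eps)\le\frac{2\log n}{\log(1/\rho)}+1 .
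\]
Moreover, if $n^{-c}\le\eps\le1/2$, then every $X$ in John's position is an orthogonal sum of subspaces $H_i$ with
\[
\dim H_i\ge\frac{\log n}{\log(1/\eps)},
\]
on all of which $(1-\eps)r|x|\le\|x\|\le r|x|$ for the same $r$.
\end{corollary}

Thus the factor $\eps^2$ disappears from (\ref{old}), and $\eps$ may be polynomially small. The constant $r$ is in general not $M^\sharp$. Proposition \ref{example} shows that this change is unavoidable.

\subsection{The isomorphic theory}

Let $\Delta_k(X)$ be the infimum of those $D$ for which $X$ has a basis $(e_i)_1^n$ with
\[
|a|\le\Big\|\sum_{i=1}^na_ie_i\Big\|\le D|a|\qquad\text{whenever }\|a\|_0\le k .
\]
Corollary 3 of \cite{Fr} gives $\Delta_k(X)\le C\sqrt k$. Problem 4 there asks whether $\Delta_k(X)$ is universally bounded for some $k=k(n)\to\infty$, perhaps $k=c\log n$. It is not, and the correct exponent is $1/4$.

\begin{theorem}\label{sparse}
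(i) If $n\ge k^3$, then $\Delta_k(\ell_\infty^n)\ge\frac12k^{1/4}$.

(ii) If $n\ge16$ and $1\le k\le(\log n)^2/(\log\log n)^8$, then $\Delta_k(X)\le Ck^{1/4}$ for every $n$-dimensional normed space $X$.
\end{theorem}

The range in (ii) is optimal up to the power of $\log\log n$, since (\ref{cube}) below gives $\Delta_k(\ell_\infty^n)^2\ge(k-1)/(2\log n)$. We do not know whether the basis in (ii) can be taken orthonormal for the John ellipsoid.

\subsection{Related observations}

Theorem \ref{sparse} yields a dichotomy for an infinite dimensional Banach space. Consider the upper limit of $\Delta_k(E)$ over its subspaces $E$ as $\dim E\to\infty$. If the space has finite cotype, this equals $1$ for all $k$, by \cite[Theorem 7]{Fr}. Otherwise the space contains almost isometric copies of every $\ell_\infty^n$ \cite{MP}, and the upper limit lies between $\frac12k^{1/4}$ and $Ck^{1/4}$.

The next result limits possible improvements of Theorem \ref{main}.

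\begin{proposition}\label{example}
For $0<\lambda\le1/2$ the norm
\[
\|x\|=\max\{\|x\|_\infty,\ \lambda|x|+|x_1|/2\}
\]
is in John's position. Suppose that $\R^n$ is an orthogonal sum of subspaces of dimension at least $k\ge2$, on each of which $(1-\eps)r|x|\le\|x\|\le(1+\eps)r|x|$, where $0<\eps<1$.

(i) If $n$ is large, $\lambda=3\sqrt{(\log n)/n}$ and $r=M^\sharp$, then $k\le C(1+\eps^2\log n)$.

(ii) If $\eps\le c$ and $\lambda^2=13k(4\eps)^{(k-1)/2}$, then $n\ge c(4\eps)^{-(k+3)/2}$.
\end{proposition}

A single almost spherical section needs only $n\ge(C/\eps)^{(k+1)/2}\log(1/\eps)$ \cite{KM}. So a decomposition is strictly more expensive when $k$ is fixed and $\eps\to0$, and some power of $1/\eps$ is needed in the second factor of (\ref{hyp}). We have not determined the best power. For examples related to (i), concerning one random section, see \cite{Ti,PV,Va}.

\section{Background}

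The letters $c,C$ denote positive universal constants whose values may change. Standard basis vectors are written $\delta_j$. The letter $G$ denotes a standard Gaussian vector or matrix, and $\gamma$ its law. Matrix spaces carry the Hilbert--Schmidt Euclidean structure, and $\|\cdot\|_{2\to2}$ is the Euclidean operator norm. We use Gaussian and spherical concentration freely, as well as the inequality
\begin{equation}\label{contr}
\E\psi(BG)\le\E\psi(G')
\end{equation}
for $\psi$ convex, $B$ a linear contraction, and $G'$ standard Gaussian in the target space of $B$.

Let $X$ be in John's position, so that $\|\cdot\|\le|\cdot|$. Put $\ell=\E\|G\|$, and let $M$ be the mean of the norm on the sphere. We need the Dvoretzky--Milman theorem in the following form; see \cite{MS,Go} and \cite[Section 3]{Fr}.

\begin{theorem}\label{DM}
If $0<\eps<1/2$ and $k\le c\eps^2\ell^2$, then with probability at least $1-C\exp(-c\eps^2\ell^2)$ a Haar distributed $k$-dimensional subspace satisfies $(1-\eps)M|x|\le\|x\|\le(1+\eps)M|x|$ for all its elements $x$.
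\end{theorem}

Put $m=\lfloor n/2\rfloor$. By a theorem of Vershynin \cite{Ve}, there are $m$ contact points of the unit ball with $B_2^n$ which are $C$-equivalent, in the Euclidean norm, to an orthonormal system. Contact points have dual norm one. Hence, as in \cite[Section 3]{Fr}, the matrix $W$ whose columns form the biorthogonal system in their span defines a norm $N(y)=\|Wy\|$ on $\R^m$ with
\begin{equation}\label{DR}
\|y\|_\infty\le N(y)\le|Wy|\le C|y|,\qquad \E N(G)\le C\ell .
\end{equation}

A cap of angular radius $\alpha\le\pi/2$ in $S^{k-1}$, $k\ge2$, has normalized measure between $\frac1{2k}\sin^{k-1}\alpha$ and $\frac12\sin^{k-1}\alpha$. If $T:\R^k\to\R^n$ satisfies $(1-\eps)|a|\le\|Ta\|_\infty\le|a|$, then $2n$ caps with $\cos\alpha=1-\eps$ cover the sphere. This gives the well known bound
\begin{equation}\label{cube}
n\ge\rho^{-(k-1)/2}.
\end{equation}

We also use three further results.

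\emph{Caffarelli's contraction theorem} \cite{Ca}. The measure $\gamma$ conditioned on a convex body is the image of $\gamma$ under a $1$-Lipschitz map.

\emph{The matrix Chernoff bound} \cite[Theorem 5.1.1]{Tr}. If $H_s$ are independent positive semidefinite $m\times m$ matrices with $\|H_s\|_{2\to2}\le R$, then
\begin{equation}\label{chernoff}
\E\Big\|\sum H_s\Big\|_{2\to2}\le2\Big\|\sum\E H_s\Big\|_{2\to2}+R\log m .
\end{equation}

\emph{Montgomery-Smith's inequality} \cite{Mo}. For $L\ge1$ define the norm
\[
\kappa_L(a)=\min\{\|a'\|_1+\sqrt L\,|a''|:a=a'+a''\},
\]
so that $|a|\le\kappa_L(a)\le\|a\|_1$. For independent random signs $\sigma_j$,
\begin{equation}\label{MSm}
\PP\Big\{\sum\sigma_ja_j\ge c\kappa_L(a)\Big\}\ge ce^{-CL}.
\end{equation}

\section{Almost-isometric theory}

If $\ell$ is large, a random basis proves Theorem \ref{main}. If $\ell$ is small, we first ignore orthogonality and linear independence, and read off $n$ vectors from a slowly moving path of Euclidean sections. We then make a multiple of this system orthonormal by adding vectors that are large in the Euclidean norm but negligible in $X$.

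\subsection{Orthogonal completion}

The following lemma is a randomized form of the classical dilation of a contraction.

\begin{lemma}\label{complete}
Let $T:\R^n\to\R^n$ have rank at most $m$, with $\|T\|_{2\to2}\le1$. Then there is $U\in O(n)$ such that
\[
\max_j\|(U-T)\delta_j\|\le C\,\frac{\ell+\sqrt{\log n}}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
First let $F\subset\R^n$ be a subspace of dimension at least $m$, let $B:F\to\R^n$ be a Euclidean contraction, and let $z_1,\dots,z_n\in F\cap B_2^n$. For Haar distributed $V\in O(F)$, (\ref{contr}) gives $\E\|BVz_j\|\le C\ell/\sqrt n$. By spherical concentration and the union bound, some $V$ satisfies
\begin{equation}\label{rot}
\max_j\|BVz_j\|\le C(\ell+\sqrt{\log n})/\sqrt n .
\end{equation}

Choose an $m$-dimensional subspace $E$ containing the range of $T$. Since $\dim\ker T\ge m$, there is a linear isometry $J$ of $E$ into $\ker T$. Let $D=(I_E-TT^*)^{1/2}$, acting on $E$, and for $V\in O(E)$ put
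\[
R=T+DVJ^*:\R^n\to E .
\]
Choose $V$ so that (\ref{rot}) holds with $B=D$ and $z_j=J^*\delta_j$. Since $TJ=0$, we have $RR^*=TT^*+D^2=I_E$. Thus $R$ maps $(\ker R)^\perp$ isometrically onto $E$.

Let $R'$ vanish on $(\ker R)^\perp$ and map $\ker R$ isometrically onto $E^\perp$. Choose $V'\in O(E^\perp)$ so that (\ref{rot}) holds with $B$ the inclusion and $z_j=R'\delta_j$. Then $U=R+V'R'$ is orthogonal, and $U-T=DVJ^*+V'R'$ satisfies the required bound.
\end{proof}

\subsection{Paths of Euclidean sections}

For the rest of this section assume (\ref{hyp}), and set
\[
Q=\frac{C_0k\log n}{\eps},\quad K=k+1,\quad\eta=\frac{\eps}{10K},\quad b=1-\eps+10\eta,\quad d=\lceil\rho^{-k/2}Q^8\rceil .
\]
We take $C_0$ large, so that $Q$ exceeds any given universal constant. Each of $K$, $1/\eta$, $1/\rho$ and $K\log n$ is at most $Q$, and $n\ge dQ^{15}/2$.

For an $m\times K$ matrix $A$ let $\|A\|_{op}=\max_{|\theta|=1}N(A\theta)$. For $I\subset\{1,\dots,m\}$, regard $\R^{I\times K}$ as the space of matrices whose rows outside $I$ vanish. Let $\Omega_I$ be the unit ball of $\|\cdot\|_{op}$ in this space, and let $\mu_I$ be the Gaussian measure of $\R^{I\times K}$ conditioned on $\Omega_I$. By (\ref{DR}) the rows of $A\in\Omega_I$ have length at most one, so
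\begin{equation}\label{HS}
\|A\|_{HS}^2\le|I|\qquad(A\in\Omega_I).
\end{equation}
Call $A$ \emph{good} if $(b-\eta)|\theta|\le N(A\theta)\le|\theta|$ for all $\theta\in\R^K$.

The next lemma is the argument of Klartag and Moshe \cite[Section 2]{KM}, with Gaussian measure in place of volume. The Gaussian weight will allow us to move between sections.

\begin{lemma}\label{good}
If $|I|\ge d$, then $\mu_I\{A\text{ is not good}\}\le e^{-Q^3}$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_I$. For $0<s\le1$, a change of variables, (\ref{HS}) and $K\ge2$ give
\begin{equation}\label{scale}
\gamma(s\Omega)\le s^{K|I|}e^{(1-s^2)|I|/2}\gamma(\Omega)\le e^{-(1-s)|I|}\gamma(\Omega).
\end{equation}
The convex sets $\Omega(v)=\{A\in\Omega:N(Av)\le b\}$, $v\in S^{K-1}$, all have the same measure, by rotation invariance.

Write $b=\cos\alpha$ with $0<\alpha<\pi/2$. If the unit vector $\theta$ makes an angle $\varphi\le\alpha$ with $v$, then $\theta\sin\alpha=v\sin(\alpha-\varphi)+u\sin\varphi$ for a unit vector $u$. The triangle inequality gives $N(A\theta)\le\cos(\alpha-\varphi)$ for $A\in\Omega(v)$. Hence for all unit $\theta$ and $A\in\Omega(v)$,
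\[
N(A\theta)\le t(\theta,v):=\cos\big((\alpha-\angle(\theta,v))_+\big).
\]
The mean of $t(\theta,v)$ over $v$ does not depend on $\theta$; call it $1-2\zeta$. Consider the cap of radius $(1-1/K)\alpha$ about $\theta$. By concavity, $\sin((1-1/K)\alpha)\ge(1-1/K)\sin\alpha$ and $\sin^2\alpha=1-b^2\ge(1-1/K)\rho$. Therefore
\[
\zeta\ge cK^{-3}\sin^{K+1}\alpha\ge cK^{-3}\rho^{k/2+1},\qquad\text{so}\qquad\zeta d\ge cQ^4 .
\]
Since $t$ is continuous, there are $v_1,\dots,v_q$ with $q^{-1}\sum_jt(\theta,v_j)\le1-\zeta$ for all $\theta$. Then $q^{-1}\sum_j\Omega(v_j)\subset(1-\zeta)\Omega$. Log-concavity of $\gamma$ and (\ref{scale}) yield $\mu_I(\Omega(v))\le e^{-\zeta d}$.

A matrix in $\Omega$ that is not good lies in $\Omega(v)$ for some $v$ in a fixed $\eta$-net of $S^{K-1}$. The net can be taken of size at most $(3/\eta)^K\le e^{Q^2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{bridge}
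Assume $\ell\le Q$ and put $h=\lceil Q^4\rceil$. Let $I\subset I'$ with $|I|=d$ and $|I'|=d+1$. There are random matrices $A_0,\dots,A_h\in\Omega_{I'}$ such that

(a) $A_0$ and $A_h$ are independent, with laws $\mu_I$ and $\mu_{I'}$;

(b) for $t\ge1$, the law of $A_t$ is at most $e^{Q^2}\mu_{I'}$;

(c) for $t\ge1$, $\PP\{\|A_t-A_{t-1}\|_{op}>\eta\}\le e^{Q^2-Q^3}$.
\end{lemma}

\begin{proof}
Let $I'=I\cup\{i\}$ and $\tau=1/(dK)$. Take $A_0$ with law $\mu_I$ and, independently, $w$ uniform in $c\tau B_2^K$, where $cN(\delta_i)\le1$. Put
\[
A_1=(1-\tau)A_0+\delta_iw^*.
\]
Then $A_1\in\Omega_{I'}$ and $\|A_1-A_0\|_{op}\le2\tau\le\eta$.

The density of $(1-\tau)A_0$ with respect to Gaussian measure is at most $(1-\tau)^{-dK}/\gamma(\Omega_I)\le4/\gamma(\Omega_I)$, and that of $w$ is at most $(C\sqrt K/\tau)^K$. The Gaussian measure of the slice of $\Omega_{I'}$ with prescribed $i$th row is an even log-concave function of that row. It is therefore largest at zero, and $\gamma(\Omega_{I'})\le\gamma(\Omega_I)$. Thus the density $f$ of $A_1$ with respect to $\mu_{I'}$ satisfies
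\[
f\le(CK^2d)^K\le e^{Q^2}.
\]

By Caffarelli's theorem, $\mu_{I'}$ is the image of $\gamma$ under a $1$-Lipschitz map $\Phi$. Given $(A_0,w)$, sample $Z$ from the conditional law of $G$ given $\Phi(G)=A_1$. Then $\Phi(Z)=A_1$, and $Z$ has density $f\circ\Phi\le e^{Q^2}$ with respect to $\gamma$. Let $Z'$ be standard Gaussian and independent of everything else, and set
\[
A_t=\Phi(Z\cos\varphi_t+Z'\sin\varphi_t),\qquad\varphi_t=\frac\pi2\cdot\frac{t-1}{h-1},\qquad1\le t\le h .
\]
Then (a) holds. The law of $(Z,Z')$ is at most $e^{Q^2}\gamma\otimes\gamma$, which gives (b).

For (c) with $t\ge2$, it suffices to bound the probability by $e^{-Q^3}$ when $(Z,Z')$ has law $\gamma\otimes\gamma$. We use the rotation argument of Maurey and Pisier \cite{Pi}. For each $\varphi$, the matrix $Z_\varphi=Z\cos\varphi+Z'\sin\varphi$ and its derivative $\dot Z_\varphi$ are independent standard Gaussians. If $\Phi$ is smooth, the derivative of $\Phi(Z_\varphi)$ is $D\Phi(Z_\varphi)\dot Z_\varphi$, and $D\Phi$ is a contraction. Minkowski's inequality and (\ref{contr}) give, for $p\ge1$,
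\[
\big(\E\|A_t-A_{t-1}\|_{op}^p\big)^{1/p}\le\frac Ch\big(\E\|G\|_{op}^p\big)^{1/p}\le\frac{C(K\ell+\sqrt p)}h .
\]
The last step holds because $\|\cdot\|_{op}$ is $C$-Lipschitz and has Gaussian mean at most $CK\ell$, by (\ref{DR}). Mollification extends the estimate to every $1$-Lipschitz $\Phi$. For $p=Q^3$ the right side is at most $CQ^{-2}\le\eta/e$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{columns}
If $\ell\le Q$, there is an $m\times n$ matrix $B$ with $\|B\|_{2\to2}^2\le2dQ^8$ such that
\[
(b-2\eta)|a|\le N(Ba)\le(1+\eta)|a|\qquad\text{whenever }\|a\|_{cyc}\le k .
\]
\end{lemma}

\begin{proof}
Let $I_s=\{s,\dots,s+d-1\}$ and $I_s'=I_s\cup I_{s+1}$. For $1\le s\le\lceil n/4\rceil$ we have $I'_s\subset\{1,\dots,m\}$. Take independent matrices $Y_s,Y_s'$ with laws $\mu_{I_s},\mu_{I_s'}$.

Join $Y_s$ to $Y_s'$ by the sequence of Lemma \ref{bridge}, and join $Y_s'$ to $Y_{s+1}$ by such a sequence in reverse order. Each sequence is sampled from its conditional law given its endpoints, using fresh randomness. By (a), it then has the law described in that lemma. Call the resulting $2h+1$ matrices from $Y_s$ to $Y_{s+1}$ the $s$th segment. The segments with even $s$ are independent, and so are those with odd $s$.

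Together the segments form a path $A^{(0)},A^{(1)},\dots$ with between $n$ and $nh$ terms. By Lemmas \ref{good} and \ref{bridge}, outside an event of probability $2nhe^{Q^2-Q^3}<1/4$, all terms are good and consecutive terms differ by at most $\eta$ in $\|\cdot\|_{op}$.

Let $H_s$ be the sum of $AA^*$ over the $s$th segment. By (\ref{HS}), $\|H_s\|_{2\to2}\le Chd$. For a unit vector $y$ and $i\le K$, the variable $\langle A\delta_i,y\rangle$ is centered under any $\mu_I$, and by Caffarelli's theorem it has tails at most $2e^{-u^2/2}$. Under a law bounded by $e^{Q^2}\mu_I$, its second moment is therefore at most $CQ^2$. Consequently
\[
\E H_s\preceq ChKQ^2P_s,
\]
where $P_s$ is the coordinate projection onto $I_s'$. Also $\sum_sP_s\preceq(d+1)\mathrm{Id}$. Applying (\ref{chernoff}) to each parity gives
\[
\E\Big\|\sum_sH_s\Big\|_{2\to2}\le Chd(KQ^2+\log n)\le CdQ^7 .
\]
We may thus fix a path of good matrices, with steps at most $\eta$, for which $\|\sum_sH_s\|_{2\to2}\le dQ^8$.

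Let $q=\lceil n/K\rceil\ge K$ and $B_t=A^{(\min\{t,q-t\})}$ for $0\le t<q$. This is a closed path with steps at most $\eta$, and it uses each term at most twice. Write $B_0,\dots,B_{q-1}$ side by side, and delete the last column from $qK-n<K$ of them. The resulting matrix $B$ has $n$ columns, and $BB^*\preceq2\sum_sH_s$.

Each $B_t$ contributes at least $k$ columns. Hence $k$ cyclically consecutive columns of $B$ come from at most two neighboring matrices $B_t,B_{t+1}$, and they occupy distinct positions in $\{1,\dots,K\}$. If $a$ is supported on these columns, then
\[
Ba=B_t\theta+(B_{t+1}-B_t)\theta',\qquad|\theta'|\le|\theta|=|a|,
\]
and the required estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\ell\ge Q$. Then $\eps^2\ell^2\ge C_0^2k^2\log^2n$. Apply Theorem \ref{DM}, with $\eps/2$, to the $n$ cyclic intervals of a random orthonormal basis. The union bound gives the result with $r=(1+\eps/2)M$.

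Now suppose that $\ell\le Q$. Take $B$ from Lemma \ref{columns}, and put $T=r_0WB$ with $r_0=c/(\sqrt d\,Q^4)$. Then $T$ is a Euclidean contraction of rank at most $m$. Let $U$ be given by Lemma \ref{complete}. If $\|a\|_{cyc}\le k$, then
\[
\|(U-T)a\|\le\frac{CQ}{\sqrt n}\|a\|_1\le\frac{CQ^2}{\sqrt n}|a|\le\eta r_0|a|,
\]
because $n\ge dQ^{15}/2$ and $\eta\ge1/Q$. Hence
\[
(b-3\eta)r_0|a|\le\|Ua\|\le(1+2\eta)r_0|a| .
\]
Since $(b-3\eta)/(1+2\eta)\ge b-5\eta\ge1-\eps$, we may take $e_i=U\delta_i$ and $r=(1+2\eta)r_0$.
\end{proof}

\section{Isomorphic theory}

\begin{proof}[Proof of Theorem \ref{sparse}(i)]
Let $T$ be an $n\times n$ matrix with $D^{-1}|a|\le\|Ta\|_\infty\le|a|$ for all $k$-sparse $a$. Call an entry large if its modulus exceeds $k^{-1/2}$. By the upper estimate, all entries have modulus at most one and each row has fewer than $k$ large entries.

Join two columns if they have large entries in a common row. This graph has average degree at most $k^2-1$, so by Tur\'an's theorem it has an independent set of size at least $n/k^2\ge k$. Let $a$ be the indicator of $s=\lceil\sqrt k\rceil$ elements of that set. Then $\|Ta\|_\infty\le1+(s-1)/\sqrt k\le2$, whereas $|a|\ge k^{1/4}$.
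\end{proof}

The model for (ii) is the norm $\max\{\|a\|_\infty,\|a\|_1/\sqrt k\}$, which lies between $k^{-1/4}|a|$ and $|a|$ on $k$-sparse vectors. Since (\ref{DR}) supplies only about $n/2$ coordinates, we need a substitute for $\|a\|_\infty$ that uses fewer than $n$ functionals. We obtain one by stacking expanders of increasing degree. For expanders as restricted isometries, see \cite{BGIKS,AGR,GMM}.

\begin{lemma}\label{expander}
Let $n$ be large and $k\le\log^2n$. There is a matrix $P$ with $n$ columns and at most $n/5$ rows such that every $k$-sparse unit vector $a$ satisfies $|Pa|\le C$ and
\begin{equation}\label{exp}
1\le C\lambda\,\kappa_L(a)+C\log^3(2k)\,\frac{\kappa_L(a)^2}L
\end{equation}
for all $L\ge1$ and $\lambda\ge\max\{\|Pa\|_\infty,k^{-1/2}\}$.
\end{lemma}

\begin{proof}
For $1\le i\le i_0=\lceil\log_2(2k)\rceil$ put
\[
t=t_i=2\cdot8^i,\qquad D=D_i=30i^2t,\qquad m_i=\lfloor n/(10i^2)\rfloor .
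\]
We claim that there is a bipartite multigraph with $n$ left vertices of degree $t$ and $m_i$ right vertices of degree at most $D$, in which the neighborhood of every set $J$ of at most $k$ left vertices satisfies
\begin{equation}\label{nbr}
|\Gamma(J)|\ge(t-2)|J| .
\end{equation}
Give each right vertex $D$ slots, and map the $nt$ edges by a uniform random injection into the $m_iD\ge2nt$ slots. Expose one at a time the edges of a set $J$ of size $j$. Each meets an already visited vertex with conditional probability at most $2jt/m_i$. So (\ref{nbr}) fails for some $J$ with probability at most
\[
\sum_{j=1}^kn^j(jt)^{2j}(2jt/m_i)^{2j}\le\sum_{j=1}^k(4nk^4t^4/m_i^2)^j<1,
\]
since $k$, $t$ and $i$ are bounded by fixed powers of $\log n$. This proves the claim. Note that by (\ref{nbr}), at least $(t-4)|J|$ right vertices receive exactly one edge from $J$.

Let $\Lambda_i$ be the $m_i\times n$ adjacency matrix, with multiplicities. Form $P$ by stacking the matrices $\Lambda_i/(i\sqrt{D_i})$. It has at most $n/5$ rows.

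\emph{The upper estimate.} Every nonempty $J\subset\operatorname{supp}a$ contains a vertex with at least $t-4$ edges whose right ends receive no other edge from $J$. Starting with $J=\operatorname{supp}a$, mark these edges, remove the vertex, and repeat. Each right vertex receives at most one marked edge, so the matrix of marked edges has norm at most $\sqrt t$. The matrix of unmarked edges from $\operatorname{supp}a$ has column sums at most $4$ and row sums at most $D$, so its norm is at most $2\sqrt D$. Thus $|\Lambda_ia|\le3\sqrt{D_i}$, and $|Pa|^2\le9\sum i^{-2}$.

\emph{The lower estimate.} Write $\kappa=\kappa_L(a)$ and $u=u_i=C_14^i\lambda$, where the universal constant $C_1\ge1$ is so large that
\[
\|\Lambda_ia\|_\infty\le i\sqrt{D_i}\,\lambda\le u_i/2\qquad\text{for all }i .
\]
Fix $i$ and let $J=J_i=\{j:|a_j|\ge u\}$. For $j\in\operatorname{supp}a\setminus J$, let $d_j$ be the number of edges from $j$ to $\Gamma(J)$. At a right vertex that receives exactly one edge from $J$, the other coordinates must cancel at least $u/2$. Hence
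\[
\sum_jd_j|a_j|\ge(t-4)|J|u/2 .
\]
Applying (\ref{nbr}) to $J\cup\{j:d_j\ge3\}$ gives $\sum_j(d_j-2)_+\le2|J|$. Let $F=\{j:d_j\ge1\}$. Since $|a_j|<u$ on $F$ and $t\ge16$,
\[
2\sum_{j\in F}|a_j|\ge\frac{(t-4)|J|u}2-2|J|u\ge\frac{t|J|u}4 .
\]
On the other hand, $|F|\le Dt|J|=30i^2t^2|J|$, and the definition of $\kappa$ gives $\sum_{j\in F}|a_j|\le\kappa\max\{1,\sqrt{|F|/L}\}$. Treating the two cases of the maximum separately, we get
\begin{equation}\label{level}
u_i^2|J_i|\le\frac{8\kappa u_i}{t_i}+\frac{Ci^2\kappa^2}L\le C2^{-i}\lambda\kappa+\frac{Ci^2\kappa^2}L .
\end{equation}
Let $z$ be the restriction of $a$ to the coordinates of modulus less than $u_1$. Then $|z|^2=\langle a,z\rangle\le\kappa\max\{u_1,|z|/\sqrt L\}$, so $|z|^2\le C\lambda\kappa+\kappa^2/L$. As $u_{i_0}>1$, we have
\[
1\le|z|^2+16\sum_{i\le i_0}u_i^2|J_i| .
\]
Together with (\ref{level}) this proves (\ref{exp}).
\end{proof}

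The next lemma is a known consequence of the Alon--Milman theorem \cite{AM}, in Talagrand's form \cite{Ta}, and James's blocking argument \cite{Ja}. We include the proof.

\begin{lemma}\label{linf}
Let $n$ be large, let $\ell\le C(\log n)^{3/2}$, and let $\Sigma\subset\{1,\dots,m\}$ have at least $n/4$ elements. There are $q\ge n^{c/\log\log n}$ and a linear map $V:\R^q\to\R^\Sigma$ with $\frac12\|y\|_\infty\le N(Vy)\le\|y\|_\infty$.
\end{lemma}

\begin{proof}
For $I\subset\Sigma$ put
\[
\beta(I)=\max_{y\in[-1,1]^I}N(y)=\max_f\sum_{i\in I}|f_i|,
\]
where $f$ ranges over the dual ball of $N$. By (\ref{DR}), $1\le\beta(I)\le C\sqrt n$ for nonempty $I$. Keep each element of $\Sigma$ independently with probability $n^{-1/2}$. For the resulting set $I$, symmetrization and the contraction principle \cite[Chapter 4]{LT} give
\[
\E\beta(I)\le n^{-1/2}\beta(\Sigma)+C\,\E N(G)\le C(1+\ell).
\]
So some $I$ has $|I|\ge n^{1/3}$ and $\beta(I)\le\log^2n$.

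Put $s=\lceil8\log\log n\rceil$ and $q=\lfloor n^{1/(3s)}\rfloor$, and shrink $I$ to size $q^s$. Split $I$ into $q$ equal parts. If some part $I'$ has $\beta(I')<\frac34\beta(I)$, replace $I$ by $I'$ and repeat. This cannot happen $s$ times, since $(4/3)^s>\log^2n$. We therefore reach a set $I$ all of whose $q$ parts satisfy $\beta(I')\ge\frac34\beta(I)$.

As the columns of $V$, take maximizing vectors for these parts, divided by $\beta(I)$. The upper estimate is immediate. For the lower one, let $|y_i|=\|y\|_\infty=1$. Then
\[
N(Vy)\ge2N(V\delta_i)-N\big(V(2y_i\delta_i-y)\big)\ge\tfrac32-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}(ii)]
Put $X$ in John's position. By John's theorem we may assume that $n$ is large. If $\ell\ge C\sqrt{k\log n}$, then Theorem \ref{DM} and a union bound over at most $n^k$ supports give $\Delta_k(X)\le2$.

Otherwise, regard the matrix $P$ of Lemma \ref{expander} as a map into the first $\lfloor n/5\rfloor$ coordinates of $\R^m$, and apply Lemma \ref{linf} to the remaining coordinates. Let $S$ be a $q\times n$ matrix of independent signs, and put
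\[
B=P+k^{-1/2}VS .
\]
For every $S$ and every $k$-sparse $a$,
\begin{equation}\label{upper}
\|Pa\|_\infty\le N(Ba)\le C|Pa|+k^{-1/2}\|a\|_1\le C|a| .
\end{equation}

By Hahn--Banach there are functionals $f_1,\dots,f_q$ of norm at most $2$ on $(\R^m,N)$ with $f_i(Vy)=y_i$. Take $L=c\log q$, with $c$ so small that the right side of (\ref{MSm}) is at least $q^{-1/2}$. For fixed $a$, the variables
\[
f_i(Ba)=f_i(Pa)+k^{-1/2}(Sa)_i
\]
are independent. By (\ref{MSm}) and the symmetry of $(Sa)_i$, each has modulus at least $c\kappa_L(a)/\sqrt k$ with probability at least $q^{-1/2}$. Hence
\begin{equation}\label{lower}
N(Ba)\ge c\kappa_L(a)/\sqrt k
\end{equation}
outside an event of probability $e^{-\sqrt q}$.

Take a $c'k^{-1/2}$-net, with $c'$ small, in the unit sphere of each $k$-dimensional coordinate subspace. These nets have at most $(Cnk)^k<e^{\sqrt q}$ points in all, so some $S$ satisfies (\ref{lower}) at all of them. By (\ref{upper}) and $|a|\le\kappa_L(a)\le\sqrt k|a|$, inequality (\ref{lower}) extends to all $k$-sparse vectors, with a smaller $c$.

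Now let $a$ be a $k$-sparse unit vector. For a suitable $C$, the number $\lambda=CN(Ba)$ satisfies $\lambda\ge\|Pa\|_\infty$ and $\lambda\ge\kappa_L(a)/\sqrt k\ge k^{-1/2}$. By (\ref{exp}),
\[
1\le C\lambda^2\sqrt k\left(1+\frac{\sqrt k\log^3(2k)}L\right)\le C\lambda^2\sqrt k,
\]
since $L\ge c\log n/\log\log n$ and $\sqrt k\le\log n/(\log\log n)^4$. Thus
\[
ck^{-1/4}|a|\le\|WBa\|\le C|a|\qquad\text{whenever }\|a\|_0\le k .
\]
An arbitrarily small perturbation makes $WB$ invertible, and its columns, rescaled, form the required basis.
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound is (\ref{cube}). For $\eps\le1/2$ we have $\eps\le\rho\le\min\{2\eps,3/4\}$. So for $k\le C\log n$, the logarithm of the second factor in (\ref{hyp}) is at most $C\log\log n+C\log(1/\rho)$. This gives the lower bound.

If also $\eps\ge n^{-c}$ with $c$ small, the same computation shows that (\ref{hyp}) holds for some $k\ge1+\log n/\log(1/\eps)$. Since $n\ge k^2$, the basis of Theorem \ref{main} can be cut into intervals of length $k$ or $k-1$. Their spans are the subspaces $H_i$.
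\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
The unit ball lies between $B_2^n$ and the cube, so it is in John's position. There are at most $n/k$ summands. Hence the orthogonal projection of $\delta_1$ onto one of them has the form $\beta w$, with $|w|=1$ and $\beta\ge\sqrt{k/n}$. Evaluating the norm at $w$ gives
\begin{equation}\label{peak}
\lambda+\beta/2\le(1+\eps)r .
\end{equation}

(i) On more than half of the sphere, $\|\theta\|_\infty\le\lambda$ and $|\theta_1|\le2/\sqrt n$. Hence $M^\sharp\le\lambda+1/\sqrt n$, and (\ref{peak}) gives $\sqrt k\le6\eps\sqrt{\log n}+4$.

(ii) Take $c\le1/8$ so small that $\lambda\le1/2$ for all $k\ge2$. It suffices to prove $\beta\le16\eps\lambda$, so suppose otherwise. Let $H$ be a $k$-dimensional subspace of the chosen summand that contains $w$. The set of unit vectors $\theta\in H$ with $|\langle\theta,w\rangle|\le1/2$ has normalized measure at least $1/3$. On this set, by (\ref{peak}),
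\[
\lambda+|\theta_1|/2\le\lambda+\beta/4<(1-2\eps)(\lambda+\beta/2)\le(1-\eps)r,
\]
and therefore $\|\theta\|_\infty\ge(1-\eps)r$.

Let $z_i$ be the projection of $\delta_i$ onto $H$. Then $|z_i|\le(1+\eps)r$ and $\sum|z_i|^2=k$. Since $(1-\eps)r\ge\lambda/2$, at most $4k/\lambda^2$ of the sets
\[
\{\theta\in H\cap S^{n-1}:|\langle\theta,z_i\rangle|\ge(1-\eps)r\}
\]
are nonempty. Each lies in two caps with $\cos\alpha=1-2\eps$, so it has measure at most $(4\eps)^{(k-1)/2}$. Their union has measure at most $4/13<1/3$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGR} Z. Allen-Zhu, R. Gelashvili, I. Razenshteyn, Restricted isometry property for general $p$-norms, arXiv:1407.2178.
\bibitem{AM} N. Alon, V. Milman, Embedding of $\ell_\infty^k$ in finite dimensional Banach spaces, Israel J. Math. 45 (1983).
\bibitem{BGIKS} R. Berinde, A. Gilbert, P. Indyk, H. Karloff, M. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, arXiv:0804.4666.
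\bibitem{Ca} L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Comm. Math. Phys. 214 (2000).
\bibitem{Fr} D. Fresen, Euclidean arrangements in Banach spaces, arXiv:1309.5526.
\bibitem{Go} Y. Gordon, Some inequalities for Gaussian processes and applications, Israel J. Math. 50 (1985).
\bibitem{GMM} V. Guruswami, P. Manohar, J. Mosheiff, $\ell_p$-spread and restricted isometry properties of sparse random matrices, arXiv:2108.13578.
\bibitem{Ja} R. C. James, Uniformly non-square Banach spaces, Ann. of Math. 80 (1964).
\bibitem{Ka} B. Ka\v{s}in, The widths of certain finite-dimensional sets and classes of smooth functions, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).
\bibitem{KM} B. Klartag, S. Moshe, A polynomial bound in Dvoretzky's theorem, arXiv:2610.03204.
\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
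\bibitem{MP} B. Maurey, G. Pisier, S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach, Studia Math. 58 (1976).
\bibitem{MS} V. Milman, G. Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, 1986.
\bibitem{Mo} S. Montgomery-Smith, The distribution of Rademacher sums, Proc. Amer. Math. Soc. 109 (1990).
\bibitem{PV} G. Paouris, P. Valettas, Dichotomies, structure, and concentration in normed spaces, arXiv:1708.05149.
\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, 1986.
\bibitem{Ta} M. Talagrand, Embedding of $\ell_k^\infty$ and a theorem of Alon and Milman, Oper. Theory Adv. Appl. 77 (1995).
\bibitem{Ti} K. Tikhomirov, Superconcentration, and randomized Dvoretzky's theorem for spaces with 1-unconditional bases, arXiv:1702.00859.
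\bibitem{Tr} J. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. 8 (2015).
\bibitem{Va} P. Valettas, On the tightness of Gaussian concentration for convex functions, arXiv:1706.09446.
\bibitem{Ve} R. Vershynin, John's decompositions: selecting a large part, Israel J. Math. 122 (2001).
\end{thebibliography}

\end{document}
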